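\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{When Dictatorship Is Off the Table:\\ Ranking Voting Rules in Bargaining with Costly Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer chooses the quota in a Baron--Ferejohn bargaining game and the biased lottery contest that selects the proposer. Fu, Wu, and Zhu (2024) show that a quota of one with no headstarts is optimal. We rank all quotas, for arbitrary discount factors. Any equilibrium efforts and payoffs under one quota can be reproduced under every smaller quota. The efforts can be matched or exceeded without headstarts, and they can also be guaranteed in \emph{every} stationary equilibrium of a suitable contest. A designer who values effort should therefore adopt the smallest admissible quota, however equilibria are selected. If she also values recognition probabilities, a quota $\ell$ is always as good as a quota $k>\ell$ if and only if $\ell=1$ or $k$ is unanimity. This refutes the monotonicity previously claimed for discount factors of at most $1/2$.

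\begin{description}
\item[Keywords:] Multilateral Bargaining; Costly Recognition; Contest Design; Voting Rules
\item[JEL Classification Codes:] C72; C78; D72.
\end{description}
\end{abstract}

\section{Introduction}

Few organizations can let one member divide their resources as he pleases. Corporate charters, party statutes, and faculty bylaws usually require some minimal support for a proposal. There is often more freedom in deciding who gets to propose, and members work hard to earn that position. Which of the permitted voting rules should an organization adopt, and how should it run the competition for proposal power?

Fu, Wu, and Zhu (2024), henceforth FWZ, provide a framework for this question. A group of $n$ agents bargains over a dollar as in Baron and Ferejohn (1989), and a lottery contest selects each proposer. A designer sets the quota $k$, the number of votes that a proposal needs, along with multiplicative biases and additive headstarts in the contest. The main theorem of FWZ (their Theorem 2) states that the dictatorial rule $k=1$ with zero headstarts is optimal for every objective that depends on efforts and recognition probabilities and increases in efforts.

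That theorem gives no advice once dictatorship is ruled out. With $k\ge2$, the prize for winning the contest depends on the equilibrium prices of votes. FWZ show by example that a larger quota can then be better and that headstarts can be useful. They also state that smaller quotas are better when all discount factors are at most $1/2$ (their Theorem 3).

We extend their main theorem from dictatorship to every quota. Take any equilibrium under a quota $k$ and any smaller quota $\ell$. Theorem~\ref{thm:main} shows that under $\ell$ the designer can do each of the following:
\begin{itemize}
\item reproduce every agent's effort and payoff;
\item obtain at least the same efforts with zero headstarts;
\item obtain at least the same efforts in every stationary equilibrium.
\end{itemize}
No restriction on patience or heterogeneity is needed. For a designer who values efforts, the smallest admissible quota is thus optimal, and headstarts are redundant under every quota. The third statement matters because equilibrium efforts need not be unique when $k\ge2$ (Example~\ref{ex:mult}).

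We then determine how far the ranking extends to the full class of objectives in FWZ, which may depend on recognition probabilities. Theorem~\ref{thm:general} shows that dictatorship is always best and unanimity is always worst, and that the ranking of any two other quotas can be reversed. This holds at every profile of discount factors. In particular, Theorem 3 of FWZ is incorrect for $n\ge4$, and no smaller bound on patience repairs it.

The positive results come from holding agents' \emph{payoffs} fixed across quotas and letting recognition probabilities adjust. Vote prices then stay the same, so a smaller quota makes winning more rewarding and losing less comfortable.

\paragraph{Link to the Literature}
Yildirim (2007) introduced a lottery contest for recognition into multilateral bargaining and showed that total effort falls with the quota when agents are identical. Ali (2015) studies recognition through an all-pay auction. The closest work is FWZ, from which we take the model and the classification of agents by the price of their votes.

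We also borrow three ideas. Fu and Wu (2020) design static contests by working with implementable outcomes instead of solving for equilibria, and they show that headstarts are unnecessary there; see also Franke, Leininger, and Wasser (2018). Kalandrakis (2006) shows that, with costless recognition, any division of expected payoffs results from some recognition probabilities, whatever the voting rule. Proposition~\ref{prop:nest} uses this inversion and adds a comparison of effort incentives. Finally, we treat output as the choice variable, with a convex cost, as in Szidarovszky and Okuguchi (1997).

\smallskip
Section~\ref{sec:model} describes the model, Section~\ref{sec:eq} characterizes what the designer can implement, Section~\ref{sec:design} ranks the quotas, and Section~\ref{sec:end} concludes. Appendix A contains the proofs, and Appendix B verifies the example.

\section{Model Setup}\label{sec:model}

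\subsection{Multilateral Sequential Bargaining with Costly Recognition}

Agents $i\in\mathcal N=\{1,\dots,n\}$, with $n\ge2$, divide a dollar. At the start of each period they simultaneously choose efforts $x_i\ge0$, at costs $c_i(x_i)$. One agent is then recognized and proposes a division into nonnegative shares. It is implemented if at least $k$ agents, counting the proposer, approve. Otherwise play moves to the next period.

\paragraph{Proposer Recognition Mechanism}
Agent $i$'s output is $y_i=\alpha_if_i(x_i)+\beta_i$, where $\alpha_i\ge0$ is his bias and $\beta_i\ge0$ his headstart. With $Y=\sum_jy_j$, he is recognized with probability $p_i=y_i/Y$, or $1/n$ if $Y=0$.

\paragraph{Preferences and Solution Concept}
Agents are risk neutral and discount shares and costs by $\delta_i\in(0,1)$. We write $r_i=(1-\delta_i)/\delta_i$. As in FWZ, an \emph{equilibrium} is a stationary subgame perfect equilibrium with pure efforts in which each agent accepts an offer if and only if it is at least his discounted continuation value. The following assumption is maintained throughout.

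\begin{assumption}\label{as:1}
Each $f_i$ and $c_i$ is continuous on $[0,\infty)$ and vanishes at $0$. On $(0,\infty)$ both are twice differentiable, with $f_i'>0$, $f_i''\le0$, $c_i'>0$, and $c_i''\ge0$.
\end{assumption}

Define $m_i(x)=c_i'(x)f_i(x)/f_i'(x)$ for $x>0$ and $m_i(0)=0$. This function is continuous and increasing. It satisfies $m_i(x)\ge xc_i'(x)\ge c_i(x)$ and is therefore unbounded. We often write $c_i$ and $m_i$ for their values at $x_i$.

\subsection{Rule Design: Instruments and Objectives}

\paragraph{Design Instruments}
The designer chooses a quota from a nonempty set $\mathcal K\subseteq\{1,\dots,n\}$ and a \emph{mechanism} $(\alpha,\beta)\ne(0,0)$.\footnote{FWZ require $\alpha\neq0$. Admitting a pure lottery affects only the implementation of the zero effort profile.} FWZ's main theorem covers the case $1\in\mathcal K$.

\paragraph{Design Objectives}
Agreement is immediate in equilibrium, so effort is exerted once. We consider objectives $\Lambda(x)$ that depend on efforts, objectives $\Lambda(x,v)$ that also depend on the equilibrium payoffs $v$, and objectives $\Lambda(x,p)$ that also depend on recognition probabilities. Unless we say otherwise, the designer selects the equilibrium.

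\section{Equilibrium Characterization}\label{sec:eq}

Let $u_i=\delta_iv_i$ be the price of agent $i$'s vote and $s_i=u_i/\delta_i+c_i$ his expected share. Order the prices as $u_{(1)}\le\dots\le u_{(n)}$ and set
\begin{equation}\label{eq:defs}
t=u_{(k)},\qquad L=1-\sum_{j\le k}u_{(j)},\qquad H=L+t,\qquad W_i=L+\min\{u_i,t\}.
\end{equation}
Then $W_i$ is what $i$ keeps after buying the $k-1$ cheapest votes of the others. (Our $t$ and $L$ are FWZ's $V^\Delta$ and $V_L$.) Let $\mu_i$ be the probability that another agent proposes and buys $i$'s vote.

A \emph{$k$-configuration} is a tuple $(x,p,\mu,u)$ of nonnegative vectors with $\sum_ip_i=1$ and $\sum_i\mu_i=k-1$ such that, for every $i$,
\begin{align}
&\mu_i\le1-p_i,\qquad \mu_i=1-p_i\ \text{ if }u_i<t,\qquad \mu_i=0\ \text{ if }u_i>t,\tag{C1}\\
&s_i=p_iW_i+\mu_iu_i,\tag{C2}\\
&m_i\le I_i:=p_i(W_i-s_i).\tag{C3}
\end{align}
We call $I_i$ agent $i$'s \emph{incentive} and say that he has \emph{slack} if $m_i<I_i$. He is \emph{shut out} if $p_i=0$, and $d(p)$ is the number of such agents. A $k$-configuration is \emph{dictatorial} if $d(p)\ge k-1$. In particular, every $1$-configuration is dictatorial.

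\begin{lemma}\label{lem:config}
\begin{enumerate}
\item[(a)] A tuple is an equilibrium outcome of some mechanism under quota $k$ if and only if it is a $k$-configuration. It is implemented by the \emph{canonical mechanism}
\[
\alpha_i=\frac{c_i'(x_i)}{f_i'(x_i)(W_i-s_i)}\ \text{ if }x_i>0,\qquad \alpha_i=0\ \text{ if }x_i=0,\qquad \beta_i=p_i-\alpha_if_i(x_i).
\]
In every equilibrium of every mechanism, $Y>0$ and $I_i-m_i=\beta_i(W_i-s_i)/Y$. Moreover, $W_i>s_i$ unless $p_i=1$.
\item[(b)] The set of $k$-configurations is compact. In each of them, $\sum_is_i=1$, $L>0$, and $v_i\ge p_i^2L$. Also, $u_i=0$ if and only if $p_i=0$.
\item[(c)] In a dictatorial configuration, $s=p$ and $I_i=p_i(1-p_i)$. Conversely, any $(x,p)$ with $d(p)\ge k-1$ and $m_i\le p_i(1-p_i)$ for all $i$ is part of a $k$-configuration.
\end{enumerate}
\end{lemma}

It is useful to eliminate $u$ and $\mu$. Let $\med$ denote the median. For any tuple $(x,p,L,t)$ with $t>0$, put $H=L+t$, $\pi_i=p_iL-c_i$, $a_i=\pi_i/r_i$, and
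\begin{align}
e_i&=\med\{0,\ 1-p_i,\ \pi_i/t-r_i\},\label{eq:e}\\
\mu_i&=1-p_i-e_i=\med\{0,\ 1-p_i,\ 1/\delta_i-(p_iH-c_i)/t\},\label{eq:mu}\\
D_i&=(1-p_i)L+e_it=\med\{(1-p_i)L,\ (1-p_i)H,\ L-r_it-c_i\}.\label{eq:D}
\end{align}
Here $e_i$ is the probability that $i$ is left out of the winning coalition.

\begin{lemma}\label{lem:param}
Every $k$-configuration with $t>0$ satisfies \eqref{eq:mu}, $\min\{u_i,t\}=\min\{a_i,t\}$, $W_i-s_i=D_i$, and
\begin{align}
&\textstyle\sum_ie_i=n-k\quad(\text{equivalently, }\sum_i\mu_i=k-1),\tag{E}\\
&\textstyle L+kt-\sum_i(t-a_i)^+=1,\tag{B}\\
&m_i\le p_iD_i\quad\text{for all }i.\tag{I}
\end{align}
Conversely, if $k<n$ and $d(p)\le k-2$, then every tuple $(x,p,L,t)$ with $L,t>0$ that satisfies (E), (B), and (I) comes from a $k$-configuration.
\end{lemma}

\section{Optimal Design of Organizational Rules}\label{sec:design}

\subsection{Role of the Voting Rule}

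Suppose $0<p_i<1$, and let $\nu_i=\mu_i/(1-p_i)$ be the probability that $i$'s vote is bought when he loses. Solving (C2) for $p_i$ gives
\begin{equation}\label{eq:harmonic}
p_i=\frac{s_i-\nu_iu_i}{W_i-\nu_iu_i},\qquad \frac1{I_i}=\frac1{s_i-\nu_iu_i}+\frac1{W_i-s_i}.
\end{equation}
With efforts and payoffs held fixed, a smaller quota raises $W_i$ and allows $\nu_i$ to fall. Both changes raise $I_i$, whichever way $p_i$ moves.

\begin{proposition}\label{prop:nest}
Let $\ell<k$. For every $k$-configuration there is an $\ell$-configuration with the same $x$, the same $u$, and the same agents shut out. If the $k$-configuration is not dictatorial, the $\ell$-configuration can be chosen so that every agent who is not shut out has slack.
\end{proposition}

\subsection{Role of the Recognition Mechanism}

By Lemma~\ref{lem:config}, slack corresponds to a headstart. In a static contest, one agent's slack can be turned into effort without affecting anyone else. Here extra effort lowers the price of his vote and changes the others' incentives. These side effects can always be undone.

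\begin{proposition}\label{prop:slack}
If the agents in a set $J$ have slack in a $k$-configuration with efforts $x$, then there is a $k$-configuration with efforts $\hat x$ such that $\hat x_i>x_i$ for $i\in J$ and $\hat x_i=x_i$ for $i\notin J$.
\end{proposition}

A second difficulty is that a mechanism need not determine efforts. FWZ leave this possibility open, and it does occur.

\begin{example}\label{ex:mult}
Let $n=102$, $k=101$, $f_i(x)=x$, and $c_i(x)=0.15x$. Let $(r_i,\alpha_i,\beta_i)$ be $(1000,0,0.99)$ for agent $1$, $(10^{-4},0,10^{-4})$ for agents $2,\dots,101$, and $(1,1,0)$ for agent $102$. There is one equilibrium with $p_{102}\in(1/4,1/3)$ and another with $p_{102}\in(1/3,1/2)$.
\end{example}

When every agent has a headstart, the equilibria are at least ordered.

\begin{proposition}\label{prop:order}
Let $2\le k\le n-1$ and $\beta_i>0$ for all $i$. Consider two equilibria, the second marked with hats, with $\hat Y\ge Y$. Then $\hat x\ge x$. For every $i$, each of
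\[
p_iL,\qquad p_iH,\qquad p_iL-c_i,\qquad p_iH-c_i
\]
is weakly larger in the second equilibrium. If $\hat x\ne x$, then $\hat t<t$.
\end{proposition}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Fix any discount factors and any quotas $\ell\le k$. Take any equilibrium of any mechanism under quota $k$, with efforts $x$ and payoffs $v$. Under quota $\ell$, the following hold.
\begin{enumerate}
\item[(i)] Some mechanism has an equilibrium with efforts $x$ and payoffs $v$.
\item[(ii)] Some mechanism with $\beta=0$ has an equilibrium with efforts $\hat x\ge x$. If $\ell<k$ and fewer than $k-1$ agents were shut out, one can require $\hat x_i>x_i$ for every agent who was not shut out.
\item[(iii)] If $\ell<k$, some mechanism has an equilibrium with efforts $x$, and all of its equilibria have efforts at least $x$.
\end{enumerate}
\end{theorem}

By part (i), the smallest admissible quota is optimal for every objective $\Lambda(x,v)$, monotone or not. This includes any preference over the distribution of expected shares.

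For an objective $\Lambda(x)$, let $\overline V_k$ be the designer's value under quota $k$ when she selects the equilibrium. Let $\underline V_k$ be her value when the worst equilibrium of her mechanism is played.

\begin{corollary}\label{cor:value}
If $\Lambda(x)$ is continuous and weakly increasing, then
\[
\overline V_1\ge\underline V_1\ge\overline V_2\ge\underline V_2\ge\dots\ge\overline V_n\ge\underline V_n,
\]
and each $\overline V_k$ is attained with $\beta=0$. If $\Lambda$ is strictly increasing in each effort, every mechanism attaining $\overline V_k$ has $\beta=0$. In that case $\overline V_{k-1}>\overline V_k$ unless every optimum under $k$ shuts out at least $k-1$ agents.
\end{corollary}

The quota $\min\mathcal K$ is therefore optimal under every rule for selecting equilibria. When the designer selects, she needs no headstarts. The exception to strictness is natural: with $k-1$ agents shut out, votes are free and the quota is a dictatorship in disguise.

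\subsection{Extensions, Discussions, and Implications}

\subsubsection{Further Analysis}

The constructions behind Theorem~\ref{thm:main} change the recognition probabilities. The next result identifies exactly when this is unavoidable.

\begin{theorem}\label{thm:general}
Fix any discount factors and any quotas $\ell<k$.
\begin{enumerate}
\item[(i)] If $\ell=1$ or $k=n$, every pair $(x,p)$ implementable under $k$ is implementable under $\ell$. Hence $\ell$ is at least as good as $k$ for every objective $\Lambda(x,p)$.
\item[(ii)] If $2\le\ell<k\le n-1$, there are technologies satisfying Assumption~\ref{as:1}, a probability vector $\bar p$, and $\xi>0$ such that $k$ is strictly better than $\ell$ for
\[
\Lambda(x,p)=\sum_ix_i-\xi\sum_i|p_i-\bar p_i|.
\]
\end{enumerate}
\end{theorem}

The case $\ell=1$ is due to FWZ. The objective in part (ii) has the form used in their Example 3, which relies on discount factors of $0.999$. Our construction works for any discount factors.

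It has $k-1$ minor agents, each recognized with a small probability $\epsilon$. Under quota $k$, a minor proposer must buy one expensive vote. His effort cost uses up nearly all of his modest expected prize, so his own vote costs only $O(\epsilon^2)$. Under quota $\ell$, the minor agents can form coalitions among themselves and their prize rises. If their efforts cannot expand and their recognition probabilities cannot be cut, their votes now cost an amount of order $\epsilon$. A major agent who must buy those votes works less.

Part (ii) contradicts Theorem 3 of FWZ. Their proof treats the quota as a real variable and takes $(L,t)$ to be continuous in it. At a fractional quota where no price equals $t$, however, the equilibrium conditions have a segment of solutions, and $H$ can jump upward as the quota crosses that value. The derivatives computed in their proof miss these jumps.

One common objective that involves $p$ still obeys the ranking: the expected winner's effort, $\sum_ip_ix_i$. Start from any $1$-configuration. Shut out everyone except the two agents with the highest efforts, and pass the released probability to these two without lowering $p_i(1-p_i)$ for either (see Step I in the proof of Proposition~\ref{prop:slack}). The objective does not fall; compare the two-contestant optimum in Fu and Wu (2020). By Lemma~\ref{lem:config}(c), the result is implementable under every $k\le n-1$. By Theorem~\ref{thm:general}(i), all these quotas are therefore optimal.

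\subsubsection{Implications}

An organization that must respect majority rule cannot raise effort by moving to a supermajority, provided that it can redesign its promotion process. It also needs no favoritism that is unrelated to performance, as long as it can coordinate members on an equilibrium. A concern for fair expected shares does not alter the choice of quota. A concern for fair \emph{access to the agenda} can alter it, however impatient the members are.

\section{Concluding Remarks}\label{sec:end}

The optimality of dictatorship is the first step in a complete ranking of quotas. The ranking holds for all discount factors when the designer values efforts and payoffs. For increasing objectives over efforts, it holds under any equilibrium selection. When she values recognition probabilities, only the positions of dictatorship and unanimity are guaranteed.

Parts (ii) and (iii) of Theorem~\ref{thm:main} use different mechanisms. We have not determined whether the guarantee in part (iii) can be achieved with zero headstarts. Nonstationary equilibria are also outside our analysis.

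\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ali, S. N. (2015). Recognition for sale. \emph{Journal of Economic Theory} 155, 16--29.
\item Baron, D. P., and J. A. Ferejohn (1989). Bargaining in legislatures. \emph{American Political Science Review} 83, 1181--1206.
\item Franke, J., W. Leininger, and C. Wasser (2018). Optimal favoritism in all-pay auctions and lottery contests. \emph{European Economic Review} 104, 22--37.
\item Fu, Q., and Z. Wu (2020). On the optimal design of biased contests. \emph{Theoretical Economics} 15, 1435--1470.
\item Fu, Q., Z. Wu, and Y. Zhu (2024). Orchestrating organizational politics: Baron and Ferejohn meet Tullock. arXiv:2411.08419, version dated November 8, 2024.
\item Kalandrakis, T. (2006). Proposal rights and political power. \emph{American Journal of Political Science} 50, 441--448.
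\item Szidarovszky, F., and K. Okuguchi (1997). On the existence and uniqueness of pure Nash equilibrium in rent-seeking games. \emph{Games and Economic Behavior} 18, 135--140.
\item Yildirim, H. (2007). Proposal power and majority rule in multilateral bargaining with costly recognition. \emph{Journal of Economic Theory} 136, 167--196.
\end{list}

\section*{Appendix A: Proofs}

\subsection*{Proof of Lemma \ref{lem:config}}

\paragraph{Necessity in (a)}
In equilibrium $v_i\ge0$ and $\sum_iv_i\le1$, so $\sum_iu_i<1$. Hence $W_i\ge1-\sum_{j\ne i}u_j>u_i$, and every proposer buys a cheapest set of $k-1$ votes. (If more votes are free, designate $k-1$ of them as bought.) This gives $\sum_i\mu_i=k-1$, (C1), and (C2). It also gives $W_i-s_i\ge(1-p_i)(W_i-u_i)$, which is positive unless $p_i=1$. If $Y$ were zero, an agent with $\alpha_i>0$ would gain from an arbitrarily small effort, so $Y>0$.

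Agent $i$'s effort does not affect the relative odds of the others. If $p_i<1$, an output $y$ therefore gives him the expected share $W_i-(W_i-s_i)Y/(Y-y_i+y)$. This is increasing and concave in $y$, with slope
\[
\kappa_i:=(W_i-s_i)/Y
\]
at $y_i$. So $x_i$ is optimal if and only if
\begin{equation}\label{eq:foc}
x_i\in\arg\max_{x\ge0}\ \{\kappa_i\alpha_if_i(x)-c_i(x)\}.
\end{equation}
This equivalence also holds if $p_i=1$, when both conditions say $x_i=0$. Condition \eqref{eq:foc} implies $m_i=\kappa_i\alpha_if_i(x_i)$. Since $I_i=\kappa_iy_i$, we get $I_i-m_i=\kappa_i\beta_i\ge0$. Note also that $\alpha_i=0$ forces $x_i=0$, so equilibrium effort is an increasing function of output. Across two equilibria of one mechanism, \eqref{eq:foc} gives
\begin{equation}\label{eq:mono}
\hat y_i>y_i\ \Longrightarrow\ \hat\kappa_i\ge\kappa_i .
\end{equation}

\paragraph{Sufficiency in (a)}
In a configuration, (C1) and (C2) give
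\[
\sum_is_i=L+\sum_i(p_i+\mu_i)\min\{u_i,t\}=L+kt-\sum_i(t-u_i)^+=1.
\]
So $\sum_iu_i<1$, $L>0$, and proposers prefer agreement. By (C3), the canonical mechanism is well defined and has $\beta\ge0$. It yields $y=p$ and $Y=1$, and it satisfies \eqref{eq:foc}.

It remains to find proposal strategies that generate $\mu$. Consider a network with an arc of capacity $(k-1)p_i$ from a source to each proposer $i$, an arc of capacity $p_i$ from proposer $i$ to each voter $j\ne i$, and an arc of capacity $\mu_j$ from each voter $j$ to a sink. The smallest cut that leaves exactly the voters in $S$ on the sink side has capacity
\[
\sum_{j\notin S}\mu_j+\sum_ip_i\min\{k-1,|S\setminus\{i\}|\}.
\]
The second sum equals $k-1$ if $|S|\ge k$ and $\sum_{j\in S}(1-p_j)$ otherwise. Every cut thus has capacity at least $k-1$, and a maximum flow saturates all source and sink arcs.

For $p_i>0$, divide the flows out of proposer $i$ by $p_i$. The resulting numbers lie in $[0,1]$ and sum to $k-1$, so they are the marginals of a lottery over sets of $k-1$ other agents. By (C1), each such set contains all other agents with $u_j<t$ and none with $u_j>t$. It is therefore a cheapest set. Proposers with $p_i=0$ may use any cheapest set.

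\paragraph{Parts (b) and (c)}
The defining conditions are closed, $u$ is bounded, and $m_i\le1$ bounds $x$. This gives compactness. Since $c_i\le m_i\le I_i$ and $s_i\ge p_iW_i$,
\[
v_i\ge s_i-p_i(W_i-s_i)\ge p_is_i\ge p_i^2L.
\]
If $p_i=0$, then (C2) gives $u_i/\delta_i\le\mu_iu_i$, so $u_i=0$.

If $d(p)\ge k-1$, every agent with $p_i>0$ has $W_i=1$, and (C1) gives $\mu_iu_i=0$ for all $i$. Hence $s=p$ and $I_i=p_i(1-p_i)$. For the converse, set $u_i=\delta_i(p_i-c_i)$, put $\mu_i=1$ for $k-1$ of the agents who are shut out, and put $\mu_i=0$ for the rest. \qed

\subsection*{Proof of Lemma \ref{lem:param}}

If $u_i<t$, (C2) says $u_i=a_i$. If $u_i\ge t$, it says $u_i/\delta_i=p_iH+\mu_it-c_i$, which implies $a_i\ge t$. Together with (C1), these equations give \eqref{eq:mu} and $W_i-s_i=D_i$. Conditions (E), (B), and (I) then restate $\sum_i\mu_i=k-1$, \eqref{eq:defs}, and (C3).

Conversely, put $u_i=a_i$ if $a_i<t$, and $u_i=\max\{t,\delta_i(p_iH-c_i)\}$ otherwise. In the first case (I) gives $u_i\ge0$. Conditions (C1)--(C3) hold relative to the given $L$ and $t$, so by (B) we need only show that $t=u_{(k)}$.

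Suppose at least $k$ agents have $u_i<t$. Each has $p_i+\mu_i=1$, and these quantities sum to $k$ over $\mathcal N$. So exactly $k$ agents have $u_i<t$, and the others have $p_i=0$. But $p_i=0$ implies $a_i<t$, so $k=n$, which is excluded. Suppose instead that at most $k-1$ agents have $u_i\le t$. Then $\sum_i\mu_i=k-1$ forces $d(p)\ge k-1$, which is also excluded. \qed

\subsection*{Proof of Proposition \ref{prop:nest}}

A dictatorial $k$-configuration carries over by Lemma~\ref{lem:config}(c). So assume $d(p)\le k-2$, which gives $u_{(k-1)}>0$ and $p_i<1$ for all $i$. Define $\hat t,\hat L,\hat W_i$ from the same $u$ by \eqref{eq:defs} with quota $\ell$. Then $\hat W_i>W_i>s_i\ge u_i$ for all $i$.

If $d(p)\ge\ell-1$, take $\hat p=s$. For $p_i>0$, \eqref{eq:harmonic} and $W_i<1$ give $s_i(1-s_i)>I_i$, so Lemma~\ref{lem:config}(c) applies.

Otherwise $\hat t>0$. For $\theta\in[0,1]$, let $\hat\nu_i$ be $1$, $\theta\nu_i$, or $0$ according as $u_i<\hat t$, $u_i=\hat t$, or $u_i>\hat t$. Then $\hat\nu\le\nu$, because $\hat t\le t$. Put
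\[
\hat p_i=\frac{s_i-\hat\nu_iu_i}{\hat W_i-\hat\nu_iu_i}\in[0,1),\qquad\hat\mu_i=\hat\nu_i(1-\hat p_i),\qquad P=\sum_i\hat p_i,\qquad M=\sum_i\hat\mu_i.
\]
Conditions (C1) and (C2) hold, and $\hat p_i=0$ exactly when $p_i=0$. Summing (C2) and using $\sum_is_i=1$ gives
\begin{equation}\label{eq:walras}
(P-1)\hat L+(P+M-\ell)\,\hat t=0.
\end{equation}

At $\theta=0$ we have $M\le\ell-1$, so \eqref{eq:walras} gives $P\ge1$. At $\theta=1$ we have $P\le1$, for the following reasons. If $\hat t=t$, then $\hat\nu=\nu$ and $\hat p\le p$. If $\hat t<t$, then at least $\ell$ agents have $\hat\nu_i=1$, so $P+M\ge\ell$ and \eqref{eq:walras} applies.

Hence $P=1$ for some $\theta$, and then $M=\ell-1$ by \eqref{eq:walras}. Finally, \eqref{eq:harmonic} gives $\hat I_i>I_i\ge m_i$ whenever $p_i>0$. \qed

\subsection*{Proof of Proposition \ref{prop:slack}}

The dictatorial case follows from Lemma~\ref{lem:config}(c). If $k=n$, then $\mu_i=1-p_i$, $u_i=a_i$, and $L=1-\sum_ia_i$. So $(x,p)$ is part of an $n$-configuration if and only if
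\begin{equation}\label{eq:unan}
m_i\le p_i(1-p_i)L\ \text{ for all }i,\qquad\text{where } L=\frac{1+\sum_jc_j/r_j}{1+\sum_jp_j/r_j}.
\end{equation}
This $L$ increases with costs, so we can keep $p$ and raise the efforts in $J$ slightly.

Now let $k<n$ and $d(p)\le k-2$, so that $t>0$. Let $A=\{i:u_i<t\}$. Then $|A|\le k-1$, and $A$ contains all agents who are shut out. Raise the efforts in $J$ slightly, and use the new costs from here on. At the old $(p,L,t)$, condition (I) still holds and $\pi_i>0$ whenever $p_i>0$, by continuity. Since no $a_i$ has risen,
\begin{equation}\label{eq:sub}
\sum_ie_i\le n-k,\qquad H+(k-1)t-\sum_{i\in A}(t-a_i)^+\le1.
\end{equation}
We restore (E) and then (B), preserving (I).

\paragraph{Step I}
For $z\in(0,t]$, replace $(L,t)$ by $(H-z,z)$. For $i\in A$, replace $p_i$ by $p_iL/(H-z)$, which leaves $a_i$ unchanged. Give the released probability to two fixed agents outside $A$; they exist because $n-|A|\ge2$. If one of them has probability above $1/2$, give all of it to the other. Otherwise raise them in turn, each to at most $1/2$. In both cases the change is continuous in $z$ and lowers $p_i(1-p_i)$ for neither agent.

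Condition (I) is preserved. For $i\in A$, the quantity $p_i(1-p_i)L$, which equaled $p_iD_i$, does not fall. For $i\notin A$, \eqref{eq:D} gives
\[
p_iD_i=\med\{p_i(1-p_i)L,\ p_i(1-p_i)H,\ p_i(L-r_it-c_i)^+\},
\]
and none of the three entries falls.

No $\pi_i$ falls, so for small $z$ we have $\sum_ie_i=n-d(p)-1>n-k$. By \eqref{eq:sub} and continuity, (E) holds at some $z\in(0,t]$. There the left side of (B) is at most $H+(k-1)z-\sum_{i\in A}(z-a_i)^+$. This expression is nondecreasing in $z$, so it is at most $1$ by \eqref{eq:sub}. Rename the new values $(p,L,t)$.

\paragraph{Step II}
Keep $x$ and $p$ fixed, and write $E(L,z)$ for $\sum_ie_i$ at threshold $z$. It is continuous, nondecreasing in $L$, and nonincreasing in $z$. The left side of (B) increases in $L$ with slope at least $1$. Hence, for each threshold $z$, (B) has a unique solution $L(z)$, which is continuous in $z$. We have $L(t)\ge L$, so $E(L(t),t)\ge n-k$.

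Suppose $z\ge t$ and $E(L(z),z)>n-k$. Then $L(z)>L$, so all $a_i\ge0$. At most $k-1$ agents have $a_i\le z$, since such agents have $e_i=0$. So (B) gives $L(z)+z\le1$, and $z<1$. It follows that there is a smallest $\hat t\ge t$ with $E(L(\hat t),\hat t)=n-k$, and that $\hat L:=L(\hat t)\ge L$.

By \eqref{eq:e}, $\hat e_j\le e_j+p_j(\hat L-L)/\hat t$ for every $j$. Summing over $j\ne i$ and using (E) at both points gives $\hat e_i\ge e_i-(1-p_i)(\hat L-L)/\hat t$. Therefore
\[
\hat D_i\ge(1-p_i)L+e_i\hat t\ge D_i.
\]
So (I) holds, and Lemma~\ref{lem:param} completes the proof. \qed

\subsection*{Proof of Proposition \ref{prop:order}}

In both equilibria, $0<p_i<1$, $t>0$, and $\pi_i>0$. Each has a \emph{marginal agent}, meaning one with $e_i>0$ and $\mu_i>0$. Otherwise $k=\sum_i(p_i+\mu_i)$ would equal the number of agents with $e_i=0$ plus the total probability of the others. That is an integer only if $k=1$ or $k=n$.

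Divide by total output: let $\lambda=L/Y$, $\eta=H/Y$, $\tau=t/Y$, $\gamma_i=c_i/Y$, and $\sigma_i=\pi_i/Y$. By \eqref{eq:D},
\begin{equation}\label{eq:kappa}
\kappa_i=(1-p_i)\lambda+e_i\tau=\med\{(1-p_i)\lambda,\ (1-p_i)\eta,\ \lambda-r_i\tau-\gamma_i\}.
\end{equation}
In particular,
\begin{equation}\label{eq:max}
\kappa_i\le\max\{(1-p_i)\lambda,\ \lambda-r_i\tau-\gamma_i\}\le\lambda,\qquad e_i\le(\sigma_i/\tau-r_i)^+,
\end{equation}
and the first and last inequalities are equalities if $\mu_i>0$.

Let $C_i(y)$ be the least cost of an output of at least $y\ge0$, with $C_i(y)=\infty$ if no effort achieves it. This function is convex, with $C_i(0)=0$. By \eqref{eq:foc}, $\kappa_i$ is a subgradient of $C_i$ at $y_i$. Since $\hat Y\ge Y$,
\begin{equation}\label{eq:gamma}
\hat\gamma_i=C_i(\hat Y\hat p_i)/\hat Y\ge C_i(Y\hat p_i)/Y\ge\gamma_i+\kappa_i(\hat p_i-p_i).
\end{equation}
Also, $\hat y_i\le y_i$ implies $\hat p_i\le p_i$ and $\hat\gamma_i\le\gamma_i$, both strictly if $\hat y_i<y_i$.

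\paragraph{Step I: $\hat\lambda\ge\lambda$}
Suppose $\hat\lambda<\lambda$. First let $\hat\tau\ge\tau$, and take any $i$ with $\mu_i>0$. If $\hat p_i>p_i$, then $\hat y_i>y_i$, while \eqref{eq:max} and \eqref{eq:gamma} give $\hat\kappa_i<\kappa_i$. This contradicts \eqref{eq:mono}. So $\hat p_i\le p_i$, and by \eqref{eq:gamma},
\[
\hat\sigma_i\le\sigma_i+(\hat\lambda-\lambda)\hat p_i+(\lambda-\kappa_i)(\hat p_i-p_i)<\sigma_i.
\]
By \eqref{eq:max}, $\hat e_i\le e_i$, strictly if $e_i>0$. Thus $\hat\mu\ge\mu$, with strict inequality for a marginal agent of the first equilibrium. This contradicts (E).

Now let $\hat\tau<\tau$. If $\hat y=y$, then $\hat L<L$ and $\min\{\hat a_i,\hat t\}\le\min\{a_i,t\}$ for all $i$, which contradicts \eqref{eq:defs}. So $G=\{i:\hat y_i>y_i\}$ is nonempty. Put $\Delta_i=\hat\lambda\hat p_i-\lambda p_i$. We claim that
\begin{equation}\label{eq:claim}
\hat\tau(\hat e_i-e_i)\ge\Delta_i+(\lambda-\hat\lambda)\mathbf 1\{i\in G\},\quad\text{strictly if }e_i>0.
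\end{equation}
Note that $\hat\tau(\hat e_i-e_i)=(\hat e_i\hat\tau-e_i\tau)+e_i(\tau-\hat\tau)$. For $i\in G$, the claim follows from \eqref{eq:mono} and \eqref{eq:kappa}. For $i\notin G$, we have $\Delta_i<0$. If $\hat\mu_i=0$, then $\hat e_i=1-\hat p_i\ge e_i$, and the claim holds. If $\hat\mu_i>0$, it holds because
\[
\hat e_i\hat\tau=(\hat\sigma_i-r_i\hat\tau)^+\ge(\sigma_i+\Delta_i-r_i\tau)^+\ge e_i\tau+\Delta_i.
\]
Summing \eqref{eq:claim} over $i$ gives $0>(\lambda-\hat\lambda)(|G|-1)$, a contradiction.

\paragraph{Step II: either $(\hat Y,\hat L,\hat t)=(Y,L,t)$ or $\hat t<t$}
If $\hat y_i\ge y_i$, then
\begin{equation}\label{eq:rent}
\hat\pi_i-\pi_i\ge\hat\lambda(\hat y_i-y_i)-[C_i(\hat y_i)-C_i(y_i)]\ge(\hat\lambda-\hat\kappa_i)(\hat y_i-y_i)\ge0.
\end{equation}
If $\hat y_i<y_i$, then $\kappa_i\ge\hat\kappa_i\ge(1-\hat p_i)\hat\lambda>(1-p_i)\lambda$, so \eqref{eq:max} gives $\kappa_i\le\lambda-r_i\tau-\gamma_i$. Hence $\hat p_i\hat\lambda\ge\hat\lambda-\kappa_i\ge r_i\tau+\gamma_i$. Multiplying by $\hat Y\ge Y$ gives $\hat p_i\hat L\ge r_it+c_i\ge r_it+\hat c_i$, that is, $\hat a_i\ge t$.

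In both cases $\hat a_i\ge\min\{a_i,t\}$. If $\hat t\ge t$, then $\hat u_{(j)}\ge u_{(j)}$ for all $j\le k$, and $\hat L=\hat\lambda\hat Y\ge L$. By \eqref{eq:defs}, these are all equalities, so $\hat t=t$, $\hat L=L$, and $\hat Y=Y$.

\paragraph{Step III: $\hat\eta\ge\eta$}
Suppose $\hat\eta<\eta$. By Step II, $\hat t<t$, and so $\hat\tau<\tau$. We show that $\hat e_i\ge e_i$ for all $i$, strictly for a marginal agent of the first equilibrium. This contradicts (E).
\begin{itemize}
\item If $\hat\mu_i=0$ and $\hat p_i\le p_i$, then $\hat e_i\ge1-p_i=e_i+\mu_i$.
\item If $\hat\mu_i=0$ and $\hat p_i>p_i$, then $\hat e_i\hat\eta=\hat\kappa_i\ge\kappa_i\ge e_i\eta$, so $\hat e_i>e_i$.
\item If $\hat\mu_i>0$, then $\hat y_i\ge y_i$. Otherwise \eqref{eq:max} would give $\hat\kappa_i>\kappa_i$, contrary to \eqref{eq:mono}. By \eqref{eq:rent}, $\hat e_i=(\hat\pi_i/\hat t-r_i)^+\ge e_i$, strictly if $e_i>0$.
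\end{itemize}

\paragraph{Step IV}
We now have $\hat\lambda\ge\lambda$, $\hat\eta\ge\eta$, and $\hat\tau\le\tau$. If $\hat y_i<y_i$, all three entries of the median in \eqref{eq:kappa} are strictly larger in the second equilibrium, contrary to \eqref{eq:mono}. So $\hat y\ge y$ and $\hat x\ge x$. The four comparisons follow from $p_iL=\lambda y_i$, $p_iH=\eta y_i$, inequality \eqref{eq:rent}, and the same inequality with $\eta$ in place of $\lambda$. If $\hat x\ne x$, then $\hat Y>Y$, and Step II gives $\hat t<t$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

Part (i) follows from Lemma~\ref{lem:config} and Proposition~\ref{prop:nest}.

For part (ii), Propositions~\ref{prop:nest} and~\ref{prop:slack} give an $\ell$-configuration with efforts at least $x$, with the stated strict inequalities when they are claimed. Among the $\ell$-configurations whose efforts are at least as high as these, take one that maximizes total effort. It exists by compactness, and no agent has slack in it, by Proposition~\ref{prop:slack}. Its effort profile is nonzero, because small positive efforts are implementable by \eqref{eq:unan} with uniform $p$ and part (i). Hence no $p_i$ equals $1$, and Lemma~\ref{lem:config}(a) gives $\beta=0$.

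The rest of the proof establishes part (iii).

\paragraph{Step I: Reductions}
By part (i), we may assume $k=\ell+1$. Give $\alpha_i=\beta_i=0$ to the $d=d(p)$ agents who are shut out. Their votes are then free in every equilibrium.

If $d\ge\ell-1$, use the canonical mechanism of the $\ell$-configuration in Proposition~\ref{prop:nest}. In every equilibrium, the remaining agents play a static contest with prize $1$, so $\kappa_i=(1-p_i)/Y$. Suppose two equilibria have different outputs and $\hat Y\ge Y$. Then some agent has $\hat y_i>y_i$ and $\hat p_i\ge p_i$, with $\hat p_i>p_i$ if $\hat Y=Y$. He exerts positive effort in the second equilibrium, so $\hat p_i<1$ and $\hat\kappa_i<\kappa_i$. This contradicts \eqref{eq:mono}. Equilibrium efforts are therefore unique.

If $d\le\ell-2$, delete those agents and lower $n$, $k$, and $\ell$ by $d$. We may thus assume $2\le\ell<k\le n$ and $p_i>0$ for all $i$. Label the agents so that $0<u_1\le\dots\le u_n$.

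We will construct an $\ell$-configuration, the \emph{target}, with efforts $x$ and slack for every agent. Its canonical mechanism has all $\beta_i>0$. Suppose this mechanism has an equilibrium, marked with $\circ$, for which $x^\circ\ge x$ fails. By Proposition~\ref{prop:order}, that equilibrium must have the smaller total output. Consequently:
\begin{quote}
$(*)$ The threshold $t^\circ$ exceeds the target's threshold, and the four quantities in Proposition~\ref{prop:order} are no larger in this equilibrium than in the target.
\end{quote}
It suffices to choose the target so that $(*)$ is impossible.

\paragraph{Step II: The case $u_n=u_\ell$}
Take the target from Proposition~\ref{prop:nest} and mark it with hats. No price exceeds $\hat t$, so $\hat e_i=(\hat\pi_i/\hat t-r_i)^+$ for all $i$. Under $(*)$, $e_i^\circ\le\hat e_i$ for all $i$, strictly when $\hat e_i>0$. This contradicts (E). From now on assume $u_n>u_\ell$.

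\paragraph{Step III: A family of candidates}
Unmarked symbols refer to the given $k$-configuration. Let $A=\{j:u_j<t\}\subseteq\{1,\dots,\ell\}$ and $R=\mathcal N\setminus(A\cup\{n\})$. Since $\sum_{j\notin A}\mu_j\ge\ell-|A|$, we can choose weights with
\[
\omega_j=1\ \text{ for }j\in A,\qquad0\le\omega_j\le\mu_j\ \text{ for }j\notin A,\qquad\sum_j\omega_j=\ell.
\]
Then $\omega_j=0$ whenever $u_j>u_\ell$. This follows from (C1) if $u_\ell=t$, and from $|A|=\ell$ if $u_\ell<t$. Put $g_j=s_j-\omega_ju_j$. By (C2) and $\sum_j\omega_ju_j=\sum_{j\le\ell}u_j$,
\[
g_j=p_jL\ \ (j\in A),\qquad p_jH\le g_j\le s_j\ \ (j\notin A),\qquad g_n=s_n,\qquad\sum_jg_j=H.
\]

For $z\in(0,u_\ell]$, define
\[
L(z)=1-\sum_{j\le\ell}\min\{u_j,z\}\ge H,\qquad H(z)=L(z)+z,
\]
\[
p_j(z)=\frac{g_j}{L(z)}\ \ (j\in A),\qquad p_j(z)=\frac{g_j}{H(z)}\ \ (j\in R),\qquad p_n(z)=1-\sum_{j\ne n}p_j(z).
\]
The number $1-p_n(z)$ lies between $(H-g_n)/H(z)$ and $(H-g_n)/L(z)$. Hence
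\begin{equation}\label{eq:absorb}
p_n(z)\ge g_n/H,\qquad(1-p_n(z))H(z)\ge H-g_n,
\end{equation}
and at least one of these inequalities is strict. Let $a_j(z)$, $\mu_j(z)$, and $D_j(z)$ be computed from the tuple $(x,p(z),L(z),z)$.

For $j\in A$ we have $a_j(z)=u_j$. For $j\notin A$ we have $p_j(z)L(z)\ge p_jL$. This follows from $L(z)/H(z)\ge L/H$ if $j\in R$, and from \eqref{eq:absorb} if $j=n$. Thus $a_j(z)\ge a_j\ge t\ge z$ for $j\notin A$, and (B) holds with quota $\ell$. Moreover, $p_n(z)H(z)-c_n\ge s_n-c_n>z/\delta_n$, so $\mu_n(z)=0$.

Condition (I) holds strictly for every agent, because $I_j\ge m_j$ and
\begin{align*}
j\in A:&\quad p_j(z)D_j(z)\ge g_j(1-p_j(z))>g_j(1-p_j)=I_j,\\
j\in R:&\quad p_j(z)D_j(z)\ge p_j(z)(H(z)-s_j)=g_j\Big(1-\frac{s_j}{H(z)}\Big)>p_j(H-s_j)=I_j,\\
j=n:&\quad p_n(z)D_n(z)=p_n(z)(1-p_n(z))H(z)>\frac{g_n}{H}(H-g_n)\ge I_n.
\end{align*}
The second line uses \eqref{eq:D}, $g_j\le s_j$, and $z/\delta_j+c_j\le s_j$. The third uses \eqref{eq:absorb}.

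\paragraph{Step IV: Choice of the target}
Consider any tuple $(\tilde x,\tilde p,\tilde L,\tilde t)$ with $\tilde t\ge u_\ell$, $\tilde p_n>0$, and
\begin{equation}\label{eq:caps}
\tilde p_j\tilde L-\tilde c_j\le g_j-c_j\ \ (j\in A),\qquad\tilde p_j\tilde H-\tilde c_j\le g_j-c_j\ \ (j\in R).
\end{equation}
For $j\in A$, we have $\tilde a_j\le u_j\le\tilde t$, so $\tilde\mu_j=1-\tilde p_j$. For $j\in R$ with $\omega_j>0$, we have $g_j-c_j=u_\ell(1/\delta_j-\omega_j)$, so \eqref{eq:mu} gives $\tilde\mu_j\ge\min\{1-\tilde p_j,\omega_j\}$. Thus $\tilde\mu_j\ge\omega_j-\tilde p_j$ for all $j\ne n$, and
\begin{equation}\label{eq:toomany}
\sum_j\tilde\mu_j\ge\ell-(1-\tilde p_n)>\ell-1.
\end{equation}

The function $M(z)=\sum_j\mu_j(z)$ is continuous. It is zero for small $z$, since $a_j(z)\ge a_j>0$ for all $j$. By \eqref{eq:toomany}, $M(u_\ell)>\ell-1$. Let $z^*$ be the largest solution of $M(z)=\ell-1$ in $(0,u_\ell)$, so that $M(z)>\ell-1$ on $(z^*,u_\ell]$. By Lemma~\ref{lem:param}, the tuple at $z^*$ is an $\ell$-configuration. We take it as the target.

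\paragraph{Step V: No lower equilibrium}
Suppose $(*)$ holds. Then the equilibrium marked with $\circ$ satisfies \eqref{eq:caps}. If $t^\circ\ge u_\ell$, then \eqref{eq:toomany} contradicts (E). So $z:=t^\circ$ lies in $(z^*,u_\ell)$.

We have $\min\{a_j^\circ,z\}\le\min\{u_j,z\}$ for all $j$, by \eqref{eq:caps} for $j\in A$ and because $u_j\ge z$ for $j\notin A$. Hence $L^\circ\ge L(z)$ and $H^\circ\ge H(z)$. By $(*)$, $p_j^\circ L^\circ\le g_j$ for $j\in A$ and $p_j^\circ H^\circ\le g_j$ for $j\in R$. It follows that $p_j^\circ\le p_j(z)$ for all $j\ne n$.

Combined with \eqref{eq:caps}, this gives $\mu_j^\circ\ge\mu_j(z)$ for all $j\neq n$. For $j\in A$, use the identity $\mu_j=(1-p_j-(\pi_j/t-r_j)^+)^+$; for $j\in R$, use \eqref{eq:mu}. Since $\mu_n(z)=0$, we obtain $\sum_j\mu_j^\circ\ge M(z)>\ell-1$. This contradicts (E). \qed

\subsection*{Proof of Corollary \ref{cor:value}}

Each $\overline V_k$ is attained, by compactness. Theorem~\ref{thm:main}(iii) gives $\underline V_{k-1}\ge\overline V_k$, and Theorem~\ref{thm:main}(ii) with $\ell=k$ gives an optimum with $\beta=0$. If $\Lambda$ is strictly increasing, every optimum has nonzero efforts and, by Proposition~\ref{prop:slack}, no slack. Lemma~\ref{lem:config}(a) then forces $\beta=0$. The last claim follows from the strict part of Theorem~\ref{thm:main}(ii). \qed

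\subsection*{Proof of Theorem \ref{thm:general}}

\paragraph{Part (i)}
Every configuration has $I_i\le p_i(1-p_i)W_i\le p_i(1-p_i)$. Lemma~\ref{lem:config}(c) therefore settles all cases with $d(p)\ge\ell-1$, including $\ell=1$.

Now let $k=n$ and $d(p)\le\ell-2$, and take $L$ from \eqref{eq:unan}. Then $L+\sum_ia_i=1$, with $a_i\geq 0$ for all $i$ and $a_i>0$ whenever $p_i>0$. For $z>0$, let $L(z)$ solve (B) with quota $\ell$, threshold $z$, and the same $(x,p)$. Since $\ell z-\sum_i(z-a_i)^+\le\sum_ia_i$, we have $L(z)\ge L$.

For small $z$, $E(L(z),z)=n-d(p)-1>n-\ell$. As in Step II of the proof of Proposition~\ref{prop:slack}, $E(L(z),z)>n-\ell$ implies $z<1$. So (E) holds at some $z$. Condition (I) holds there because $D_i\ge(1-p_i)L(z)\ge(1-p_i)L$. Lemma~\ref{lem:param} applies.

\paragraph{Part (ii): Construction}
Let $\mathcal S=\{1,\dots,k-1\}$ and $\mathcal M=\{k,\dots,n-1\}$. Fix $\theta\in(0,1/2)$ with $\delta_n(1-\theta)^2>\theta$. For small $\epsilon>0$, put
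\[
\bar p_j=\epsilon\ \ (j\in\mathcal S),\qquad\bar p_j=q:=\frac{\theta-(k-1)\epsilon}{n-k}\ \ (j\in\mathcal M),\qquad\bar p_n=1-\theta.
\]
Let $f_i(x)=x$ for all $i$, and let
\[
c_j(x)=x+K\big((x-\bar x)^+\big)^3\ \ (j\in\mathcal S),\qquad c_j(x)=x\ \ (j\in\mathcal M),\qquad c_n(x)=\chi x.
\]
The positive constants $\bar x$, $K$, and $\chi$ are chosen below. All $O(\cdot)$ terms depend only on $n$, $\delta$, and $\theta$.

\paragraph{Quota $k$}
Choose $\phi$ to solve
\[
\sum_{j\in\mathcal M}\med\{0,\ 1-q,\ 1/\delta_j-q/\phi\}=(k-1)\epsilon.
\]
For small $\epsilon$, the left side vanishes at $\phi_0:=\theta\min_j\delta_j/(2n)$. At $\phi=\theta$, each summand is at least $\min\{1-\theta,r_j\}$. So there is a solution $\phi\in(\phi_0,\theta)$. Put
\[
H=\Big(1+(1-\phi)\epsilon^2\sum_{j\in\mathcal S}1/r_j\Big)^{-1},\qquad t=\phi H,\qquad L=(1-\phi)H,\qquad\bar x=\epsilon(1-\epsilon)L.
\]
Take $p=\bar p$, with efforts $x_j=\bar x$ on $\mathcal S$, $x_j=0$ on $\mathcal M$, and $x_n=\theta(1-\theta)H/\chi$. For small $\epsilon$, the three groups behave as follows.
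\begin{itemize}
\item Each $j\in\mathcal S$ has $a_j=\epsilon^2L/r_j<t$, so $\mu_j=1-\epsilon$ and $p_jD_j=\bar x=m_j$.
\item The $\mu_j$ on $\mathcal M$ sum to $(k-1)\epsilon<1-q$, so these agents have $a_j\ge t$.
\item Agent $n$ has $p_nH-c_n=(1-\theta)^2H>t/\delta_n$, so $\mu_n=0$ and $p_nD_n=\theta(1-\theta)H=m_n$.
\end{itemize}
Thus (E), (B), and (I) hold. We have a $k$-configuration with $H=1-O(\epsilon^2)$.

\paragraph{Quota $\ell$}
Mark with hats any $\ell$-configuration with $\hat p=\bar p$. For $j\in\mathcal S$, (C2) gives $\hat u_j\le\epsilon/r_j$. Since $\ell\le|\mathcal S|$, it follows that $\hat L\ge1-O(\epsilon)$.

For $j\in\mathcal S$, (C3) gives $\hat x_jc_j'(\hat x_j)\le\epsilon$. If $\hat x_j>\bar x$, this implies
\[
3K\bar x(\hat x_j-\bar x)^2\le\epsilon,\qquad c_j(\hat x_j)\le\bar x+(\hat x_j-\bar x)\epsilon/\bar x.
\]
Given $\epsilon$, we can therefore choose $K$ so large that $c_j(\hat x_j)\le\bar x+\epsilon^2$ in every such configuration. Since $\bar x\le\epsilon(1-\phi_0)$,
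\[
\hat v_j\ge\epsilon\hat L-c_j(\hat x_j)\ge\epsilon\phi_0-O(\epsilon^2)\qquad(j\in\mathcal S).
\]
For $j\notin\mathcal S$, the payoff $\hat v_j\ge\bar p_j^2\hat L$ is bounded away from zero.

Hence, for some $b>0$ independent of $\epsilon$ and all small $\epsilon$, every price is at least $2b\epsilon$. As $\ell\ge2$, we get $\hat H\le1-2b\epsilon\le H-b\epsilon$ for small $\epsilon$. By (C3), $\chi\hat x_n\le\theta(1-\theta)\hat H$, so
\[
\hat x_n\le x_n-\theta(1-\theta)b\epsilon/\chi.
\]
Every other effort is at most $1$. For small $\chi$, every $\ell$-configuration with $\hat p=\bar p$ therefore has total effort below $\sum_ix_i$.

The $\ell$-configurations with total effort at least $\sum_ix_i$ form a compact set, possibly empty, on which $\hat p\ne\bar p$. For large $\xi$, the maximum of $\Lambda$ under $\ell$ is thus strictly below $\sum_ix_i$. Quota $k$ attains this value. \qed

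\section*{Appendix B: Derivation for Example \ref{ex:mult}}

Write $P=p_{102}$, so that $Y=1/(1-P)$, and consider $P\in[1/4,1/2]$. Agents $1,\dots,101$ exert no effort. We look for an equilibrium with $e_1=0$, $e_j=P/100$ for $2\le j\le101$, and $e_{102}=1-P$. These values satisfy (E).

For $2\le j\le101$, equation \eqref{eq:e} holds when $t/L=(1-P)/(1+100P)$. Then $a_1=0.00099(1-P)L<t$, which confirms $e_1=0$. Condition (B) becomes $L+100t+a_1=1$, which determines $L$. Agent $102$'s condition \eqref{eq:foc} is $(1-P)^2H=0.15$, that is,
\[
F(P):=\frac{(1-P)^2(2+99P)}{101+0.00099(1-P)(1+100P)}=0.15.
\]
We have $F(1/4)<0.149$, $F(1/3)>0.153$, and $F(1/2)<0.128$. So there is a root in $(1/4,1/3)$ and another in $(1/3,1/2)$.

At a root, $PH-c_{102}=P^2H$. Since $t/H=(1-P)/(2+99P)<P^2/2$ for $P\ge1/4$, equation \eqref{eq:mu} confirms $\mu_{102}=0$. By Lemma~\ref{lem:param} and the proof of Lemma~\ref{lem:config}, both roots are equilibria of the given mechanism.

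\end{document}
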